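\documentclass[12pt,preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Gravitational divergences as an optimal mediator of\\ supersymmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mediation of supersymmetry breaking by the gravitationally induced tadpole of a singlet field is revisited. In the messenger model of Nilles and Polonsky the scale of gauge mediation is $\Lambda\sim(m_{3/2}^{2}M_{P})^{1/3}$. We show that no superpotential for one singlet does better in its global minimum. Moreover, the superpotential tadpole which accompanies the scalar one lowers $\Lambda$ to ${\cal O}(m_{3/2})$ in that model, unless it is tuned away. We then construct an anomaly-free U(1) model whose only mass scale is the superpotential tadpole. We prove that the global minimum of its tree-level potential preserves color and charge and gives minimal gauge mediation with $\Lambda\sim(m_{3/2}M_{P})^{1/2}$, and we determine the coefficient to five percent. This scaling is the best possible. At fixed superpartner masses the gravitino is lighter than before by up to five orders of magnitude, and no Planck-scale mass has to be removed by hand. A Higgs mass term can be generated at the same scale of supersymmetry breaking.
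\end{abstract}

\maketitle

Supersymmetry protects the weak scale from quadratic divergences, but it does not explain how the superpartners of the Standard Model (SM) fields become massive. Gauge mediation~\cite{GM} gives an answer which is calculable and flavor blind. A vector-like pair of messengers $M$, $\bar M$ couples to a neutral field through $W=\lambda XM\bar M$. Gauge loops then generate gaugino and sfermion masses of order $(\alpha/4\pi)\Lambda$, where $\Lambda=|F_{X}/X|$. The difficulty is to give values to both $X$ and $F_{X}$ without creating a deeper minimum in which the messengers condense~\cite{DDR}.

There is a well-known limit to how efficiently this can be done. The messenger scalars have squared masses $\lambda^{2}|X|^{2}\pm\lambda|F_{X}|$, which must not be negative. If the cosmological constant vanishes, no $F$-term can exceed $M_{SUSY}^{2}=\sqrt3\,m_{3/2}M_{P}$, where $m_{3/2}$ is the gravitino mass and $M_{P}=2.4\times10^{18}$ GeV. Hence
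\begin{equation}
\Lambda^{2}\le\lambda|F_{X}|\le\sqrt3\,\lambda\,m_{3/2}M_{P}.
\label{ceiling}
\end{equation}

Nilles and Polonsky~\cite{NP} proposed that gravity itself sets the messenger scale. A field $S$ which is neutral under all symmetries, a universal singlet, acquires a quadratically divergent tadpole once supersymmetry is broken~\cite{tadpoles,BPR,ASW}. They identified $S$ with $X$ and balanced its scalar tadpole against a cubic superpotential, finding a color-preserving global minimum with
\begin{equation}
\Lambda\sim(m_{3/2}^{2}M_{P})^{1/3}.
\label{NPscale}
\end{equation}
The messenger sector then needs no mass parameter and only gravitational contact with the hidden sector. However, (\ref{NPscale}) falls short of the limit (\ref{ceiling}) by a factor $(m_{3/2}/M_{P})^{1/6}$. One must also assume that the terms $M_{P}^{2}S$, $M_{P}S^{2}$ and $M_{P}M\bar M$ are absent, although no symmetry forbids them.

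In this paper we remove that factor and that assumption, while keeping a stable vacuum. Parts of this goal have been reached separately. Kolda, Pokorski and Polonsky~\cite{KPP} used a singlet tadpole to break a U(1) symmetry at the scale $M_{SUSY}$, but in a nearly supersymmetric vacuum. Linear terms of order $m_{3/2}M_{P}$ break supersymmetry in retrofitted O'Raifeartaigh models~\cite{DFS,DK}, and Dine and Kehayias~\cite{DK} built single-scale examples. When those models give $\Lambda\neq0$ their vacuum is metastable, as is that of gravitational gauge mediation~\cite{Kitano}. Stable vacua with unsuppressed gaugino masses have been constructed or argued for in Refs.~\cite{stable,AKOY}, with scales supplied by explicit masses or by strong dynamics. We know of no earlier model in which a gravitational tadpole is the only scale and the global minimum improves on (\ref{NPscale}).

Let us first identify the terms which the divergences generate. As in the main case of Ref.~\cite{NP}, the hidden fields $Z$ have values far below $M_{P}$. We take them to be charged under hidden symmetries and to couple to other fields only through Planck-suppressed operators. A constant superpotential $W_{0}=m_{3/2}M_{P}^{2}$ cancels the cosmological constant. The divergent graphs renormalize the K\"ahler potential~\cite{BPR}, and the terms linear in $S$ are
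\begin{equation}
\delta K=-\epsilon M_{P}(S+S^{\dagger})+\frac{\epsilon'}{M_{P}}(S+S^{\dagger})Z^{\dagger}Z+\dots
\label{dK}
\end{equation}
For a Planckian cutoff the coefficients are products of loop and counting factors, estimated to lie between $10^{-4}$ and $1$~\cite{NP,KPP}. They depend on the ultraviolet theory and we treat them as parameters. No symmetry can forbid the first term and allow the second.

The second term gives a scalar tadpole. The first can be removed by a K\"ahler transformation, under which $W\to We^{-\epsilon S/M_{P}}$, and it then reappears in the superpotential. Altogether,
\begin{equation}
\Delta W=-\xi S,\quad \xi=\epsilon\,m_{3/2}M_{P};\qquad
\Delta V=-(tS+{\rm h.c.}),\quad t={\cal O}(\epsilon,\epsilon')\,m_{3/2}^{2}M_{P}.
\label{tadpoles}
\end{equation}
Both kinds of tadpole are familiar~\cite{BPR,ASW,KPP}. The point to note is that $\xi$ does not require Planckian hidden fields. In superspace it comes from the auxiliary component of the chiral compensator, which equals $m_{3/2}$ in their absence (eq.~(4.7) of Ref.~\cite{BPR}). That component is not included in the expansion used in Ref.~\cite{NP}.

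It is useful to take $M_{P}\to\infty$ with $m_{3/2}M_{P}$ and the fields held fixed. In this limit the observable sector has the potential of a globally supersymmetric theory whose superpotential contains $-\xi S$. The other supergravity corrections, including $t$, vanish at least as fast as $1/M_{P}$. We choose $\xi>0$ and write $F_{i}=\partial W/\partial\phi_{i}$ throughout.

Consider now one singlet with superpotential $w(S)+\lambda SM\bar M$, keeping $t$:
\begin{equation}
V=|w'(S)+\lambda M\bar M|^{2}+\lambda^{2}|S|^{2}(|M|^{2}+|\bar M|^{2})-(tS+{\rm h.c.}).
\label{V1}
\end{equation}
At $S=0$ the messengers can cancel $w'$, giving $V=0$. A global minimum with $M=\bar M=0$ therefore has $|F_{S}|^{2}\le2|t||S|$. Multiplying by the condition $|F_{S}|\le\lambda|S|^{2}$ gives
\begin{equation}
\Lambda^{3}\le2\lambda|t|
\label{onesinglet}
\end{equation}
for every $w$. The scaling (\ref{NPscale}) cannot be improved with this field content.

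In general it is not even reached. The model of Ref.~\cite{NP}, with both tadpoles, has $w=\kappa S^{3}/3-\xi S$. At a local minimum with $M=\bar M=0$ one has $w''F_{S}^{*}=t$ and $|w'''F_{S}|\le|w''|^{2}$. The second relation reads $|F_{S}|\le2\kappa|S|^{2}$, so $\xi\le\kappa|S|^{2}+|F_{S}|\le3\kappa|S|^{2}$. The first then gives
\begin{equation}
\Lambda=\frac{|t|}{2\kappa|S|^{2}}\le\frac{3|t|}{2\xi},
\label{collapse}
\end{equation}
which is ${\cal O}(m_{3/2})$ for $\epsilon'\sim\epsilon$. The singlet simply cancels $\xi$, as was remarked for gravity mediation in Ref.~\cite{KPP}. The value $\Lambda=(\kappa|t|/2)^{1/3}$ found at $\xi=0$ survives only if $\xi\lesssim|t|^{2/3}$. For $m_{3/2}\lesssim1$ GeV this means $\epsilon\lesssim10^{-6}$.\footnote{A footnote of Ref.~\cite{NP} quotes $\Lambda\sim M_{SUSY}$ when both tadpoles are present. Eq.~(\ref{collapse}) excludes this in that model, since the messengers are split by $\kappa S^{2}-\xi$. Also, at $\xi=0$ the lighter messenger has squared mass $\lambda(\lambda-\kappa)|S|^{2}$, so the condition $2\lambda>\kappa$ given there should read $\lambda>\kappa$.}

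One should therefore use $\xi$ rather than $t$ as the source. Chiral fields alone cannot do this in a stable vacuum. In a renormalizable Wess--Zumino model with canonical kinetic terms, every supersymmetry-breaking minimum lies on a complex line $\phi_{i}+zF_{i}^{*}$ along which all the $F_{i}$ are constant~\cite{Ray,KS}. If $F_{X}\ne0$, the line passes through a point where the messenger mass vanishes and a messenger is tachyonic, so the minimum is not global. This is the argument of Komargodski and Shih~\cite{KS}. We evade it with a gauge interaction, using the observation of Azeyanagi, Kobayashi, Ogasahara and Yoshioka~\cite{AKOY} that a $D$-term can stop an $F$-term runaway and leave no flat direction.

Our model has a U(1) gauge group with coupling $g$ and no Fayet--Iliopoulos term. The fields are listed in Table~\ref{charges}, and
\begin{equation}
W=S(h_{1}AB-\xi)+Y(h_{2}A^{2}+\gamma XC)+h_{3}QC^{2}+\frac{\kappa}{3}X^{3}+\lambda XM\bar M+kB\sum_{j=1}^{4}E_{j}\bar E_{j}.
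\label{W}
\end{equation}
All couplings can be made positive by rephasing the fields. The spectators $E_{j}$, $\bar E_{j}$ cancel the anomalies of $Q$: their charges sum to $4$, and the cubes of their charges sum to $64$.

\begin{table}[t]
\caption{Charges of the fields. The superpotential has $R=2$, the $r_{j}$ are generic, and $j=1,\dots,4$. Only $M$ and $\bar M$ carry SM charges.}
\label{charges}
\begin{tabular}{lcccccccccc}
\hline\hline
 & $S$ & $A$ & $B$ & $Y$ & $C$ & $Q$ & $X$ & $M,\bar M$ & $E_{j}$ & $\bar E_{j}$\\
\hline
U(1) & $0$ & $1$ & $-1$ & $-2$ & $2$ & $-4$ & $0$ & $0$ & $j$ & $1-j$\\
$R$ & $0$ & $0$ & $2$ & $2$ & $-2/3$ & $10/3$ & $2/3$ & $2/3$ & $r_{j}$ & $-r_{j}$\\
\hline\hline
\end{tabular}
\end{table}

We use the $R$-symmetry as a selection rule, broken in the observable sector only by $W_{0}$. The cubic terms in (\ref{W}) are all that it allows. The only allowed mass term is $AB$, and this is absorbed in the choice of origin for $S$. As in Ref.~\cite{KPP}, $S$ is a universal singlet with $R=0$, so powers of $S$ alone enter $W$ only when multiplied by $W_{0}$. Of these only $\xi S$ survives as $M_{P}\to\infty$. The field $X$ has no gravitational tadpole, because no power of $W_{0}$ can compensate its $R$-charge.

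The mechanism is as follows. The tadpole forces $AB\neq0$, while $F_{Y}$ pushes $A$ down and hence $B$ up. The $D$-term stops this runaway and becomes negative. It then drives $C$ away from the origin, until $F_{Q}$ stabilizes it. The cross term in $|F_{Y}|^{2}$ is now a scalar tadpole for $X$, of size $h_{2}\gamma|A^{2}C|\propto\xi^{3/2}$. Thus $X$ behaves like the singlet of Ref.~\cite{NP}, with a tadpole of order $M_{SUSY}^{3}$ in place of $M_{SUSY}^{4}/M_{P}$.

We must show that no other configuration lies lower. To obtain explicit numbers we take
\begin{equation}
h_{1}=h_{2}=h_{3}=\sqrt2\,g\equiv h,\qquad \lambda>\kappa,\qquad k\ge2h,\qquad 0<64\gamma^{2}\le h\min(h,\kappa),
\label{couplings}
\end{equation}
and return to general couplings afterwards. We will prove that the tree-level potential of (\ref{W}) attains its infimum, that messengers and spectators vanish at every global minimum, and that there
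\begin{equation}
0.95<\frac{\Lambda}{\Lambda_{0}}<1.05,\qquad
\Lambda_{0}=(h\kappa\gamma)^{1/3}\,v,\qquad
v^{2}=\frac{\epsilon\,m_{3/2}M_{P}}{3\sqrt3\,h}.
\label{result}
\end{equation}

Measure the fields in units of $v$, the couplings in units of $h$, and $V$ in units of $h^{2}v^{4}$. Then $\xi=3\sqrt3$, $k\ge2$, $\gamma\le1/8$ and $\gamma^{2}\le\kappa/64$. Let $s,a,b,y,c,q,x$ be the absolute values of the corresponding scalars, and let $e^{2}=\sum_{j}(|E_{j}|^{2}+|\bar E_{j}|^{2})$. The potential is
\begin{align}
V={}&|AB-3\sqrt3|^{2}+|A^{2}+\gamma XC|^{2}+c^{4}+|F_{A}|^{2}+|F_{B}|^{2}+|F_{C}|^{2}+k^{2}b^{2}e^{2}+\tfrac14D^{2}\nonumber\\
&+|G+\lambda M\bar M|^{2}+\lambda^{2}x^{2}(|M|^{2}+|\bar M|^{2}),
\label{V}
\end{align}
where
\begin{gather}
F_{A}=SB+2YA,\qquad F_{B}=SA+k\textstyle\sum_{j}E_{j}\bar E_{j},\qquad F_{C}=\gamma XY+2QC,\nonumber\\
G=\kappa X^{2}+\gamma YC,\qquad D=a^{2}-b^{2}-2y^{2}+2c^{2}-4q^{2}+D_{E}.
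\end{gather}
Here $D_{E}\le4e^{2}$ is the spectator contribution, and $|\sum_{j}E_{j}\bar E_{j}|\le e^{2}/2$. We omit the SM $D$-terms, which are nonnegative and vanish wherever the bounds below are saturated. The argument has six steps.

(1) \emph{Eliminating the messengers.} With $p=\lambda|M\bar M|$, the second line of (\ref{V}) is at least $(|G|-p)^{2}+2\lambda x^{2}p$, and equality can be reached for any $p\ge0$. Its minimum over the messengers is therefore
\begin{equation}
\Phi(|G|)=|G|^{2}-(|G|-\lambda x^{2})_{+}^{2},
\end{equation}
where $z_{+}=\max(z,0)$. If $|G|<\lambda x^{2}$, this minimum is reached only at $M=\bar M=0$. The function $\Phi$ is nondecreasing in $|G|$, and strictly increasing if $x>0$. Since $|G|\ge(\kappa x^{2}-\gamma yc)_{+}$ and $\kappa<\lambda$,
\begin{equation}
\Phi(|G|)\ge(\kappa x^{2}-\gamma yc)_{+}^{2}.
\label{Phi}
\end{equation}

(2) \emph{If $V\le9$ then $b>1$.} The identity $AF_{A}-BF_{B}=2YA^{2}-kB\sum_{j}E_{j}\bar E_{j}$, together with $k^{2}b^{2}e^{2}\le V$, gives
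\begin{equation}
2ya^{2}\le(a+b)\sqrt V+\frac{V}{2kb}.
\label{ybound}
\end{equation}
For $V\le9$ the first three terms of (\ref{V}) imply $ab\ge3\sqrt3-3>2.19$, $\gamma xc\ge a^{2}-3$ and $c^{2}\le3$. Suppose $b\le1$. Then $a>2.19$, so $\gamma x>1$ and $\kappa x^{2}>64$. Using $b<a/2.19$ and $1/b<a/2.19$ in (\ref{ybound}) gives $2ya^{2}<5.4\,a$. Thus $y<1.24$ and $\gamma yc<1$. By (\ref{Phi}) we would have $V>63^{2}$, a contradiction.

(3) \emph{Locating the minimum.} Define
\begin{equation}
x_{0}=(\gamma/\kappa^{2})^{1/3},\qquad \beta=\gamma x_{0}=\kappa^{2}x_{0}^{4}=(\gamma^{2}/\kappa)^{2/3}\le\tfrac1{16}.
\end{equation}
The trial point $A=\sqrt2$, $B=\sqrt6$, $C=1$, $X=-x_{0}$, with all other fields zero, has energy
\begin{equation}
V_{*}=9-3\beta+\beta^{2}<9.
\end{equation}
It is not stationary, so $\inf V<V_{*}$. For a lower bound we use the identity
\begin{align}
&(ab-3\sqrt3)^{2}+(a^{2}-\gamma xc)^{2}+c^{4}+\tfrac14D^{2}\nonumber\\
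&\quad=9+(ab-2\sqrt3)^{2}+(b-\sqrt3a)^{2}+(a^{2}-\gamma xc-2)^{2}+(c^{2}-1)^{2}+\tfrac14(D+2)^{2}\nonumber\\
&\qquad+2y^{2}+4q^{2}-D_{E}-4\gamma xc,
\label{squares}
\end{align}
which is checked by expanding. With the triangle inequality and (\ref{Phi}) it gives
\begin{equation}
V\ge9+\Sigma+(c^{2}-1)^{2}-4\gamma xc+2y^{2}+(\kappa x^{2}-\gamma yc)_{+}^{2},
\label{lower}
\end{equation}
where
\begin{align}
\Sigma={}&(ab-2\sqrt3)^{2}+(b-\sqrt3a)^{2}+(a^{2}-\gamma xc-2)^{2}+\tfrac14(D+2)^{2}+4q^{2}\nonumber\\
&+|F_{A}|^{2}+|F_{B}|^{2}+|F_{C}|^{2}+(k^{2}b^{2}-4)e^{2}.
\end{align}
By step (2), every term of $\Sigma$ is nonnegative when $V\le9$.

Let $n=1+\gamma^{2}c^{2}/2$. By the Cauchy--Schwarz inequality the last two terms of (\ref{lower}) add up to at least $\kappa^{2}x^{4}/n$. Minimizing over $x$, and then using the inequality of arithmetic and geometric means,
\begin{equation}
\frac{\kappa^{2}x^{4}}{n}-4\gamma xc\ge-3\beta(nc^{4})^{1/3}\ge-\beta(n+2c^{2}).
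\end{equation}
Insert this in (\ref{lower}) and complete the square in $c^{2}$. With $\beta'=\beta(1+\gamma^{2}/4)$, every configuration with $V\le V_{*}$ satisfies
\begin{equation}
\Sigma+(c^{2}-1-\beta')^{2}\le\beta^{2}+\beta'^{2}+\tfrac12\beta\gamma^{2}<0.01.
\label{slack}
\end{equation}
Writing $d=-D/2$, it follows that
\begin{gather}
0.9<c^{2}<1.17,\qquad |d-1|<0.1,\qquad |a^{2}-\gamma xc-2|<0.1,\nonumber\\
|F_{B}|<0.1,\qquad |F_{C}|<0.1,\qquad 2<b<3.
\label{box}
\end{gather}
The last bound uses $b^{2}-6=\sqrt3(ab-2\sqrt3)+b(b-\sqrt3a)$.

Eqs.~(\ref{slack}) and (\ref{box}) bound $a,b,c,q,e$ and $x$. The bounds on $D$ and $F_{A}$ then bound $y$ and $s$. Eq.~(\ref{lower}) gives $4\gamma xc\ge9-V_{*}>0$, so $x$ stays away from zero and the messengers are bounded too. The set $V\le V_{*}$ is therefore compact and a global minimum exists. From now on we work at any such minimum.

(4) \emph{The spectators vanish.} Stationarity under a common rescaling of all spectators gives
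\begin{equation}
0=k^{2}b^{2}e^{2}+2k\,{\rm Re}\Big(F_{B}^{*}\sum_{j}E_{j}\bar E_{j}\Big)-d\,D_{E}\ge(4k^{2}-0.1k-4.4)\,e^{2}.
\end{equation}
Since $k\ge2$, this forces $e=0$.

(5) \emph{The messengers vanish.} Define
\begin{equation}
f_{X}=\kappa x^{2}-\gamma yc,\quad f_{Y}=a^{2}-\gamma xc,\quad f_{A}=sb-2ya,\quad f_{C}=\gamma xy-2qc.
\end{equation}
For $e=0$ the triangle inequality gives $V\ge U$, where
\begin{equation}
U=(ab-3\sqrt3)^{2}+f_{Y}^{2}+c^{4}+f_{A}^{2}+s^{2}a^{2}+f_{C}^{2}+\tfrac14D^{2}+\Phi(|f_{X}|).
\end{equation}
Equality is reached for any given absolute values by taking $S,A,B,C\ge0$ and $X,Y,Q\le0$, with the messengers as in step (1). A global minimum of $V$ thus minimizes $U$ and saturates each inequality. In particular $|G|=|f_{X}|$ and $|F_{C}|=|f_{C}|$.

Stationarity of $U$ under a common rescaling of $s,y,q$ gives
\begin{equation}
f_{A}^{2}+s^{2}a^{2}+f_{C}^{2}+2d\,y^{2}+4d\,q^{2}=\tfrac12\gamma yc\,\frac{\partial\Phi(|f_{X}|)}{\partial f_{X}}.
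\label{virial}
\end{equation}
If $f_{X}\le0$, then $y>0$, so the left side is positive while the right side is not. Hence $0<f_{X}\le\kappa x^{2}<\lambda x^{2}$. By step (1), $M=\bar M=0$ and $|F_{X}|=f_{X}$. Color and charge are unbroken, and all messenger scalars have positive squared masses.

(6) \emph{The value of $\Lambda$.} Near the minimum $\Phi=f_{X}^{2}$, so (\ref{virial}) implies $y\le\gamma cf_{X}/(2d)$. With (\ref{box}), the ratio $\eta=f_{X}/(\kappa x^{2})$ obeys
\begin{equation}
1\ge\eta\ge\Big(1+\frac{\gamma^{2}c^{2}}{2d}\Big)^{-1}>0.989.
\end{equation}
The equation $\partial U/\partial x=0$ reads $2\kappa xf_{X}=\gamma(cf_{Y}-yf_{C})$. Since $\Lambda=f_{X}/x=\eta\kappa x$, we obtain
\begin{equation}
\frac{\Lambda^{3}}{\kappa\gamma}=\frac{\eta^{2}c}{2}\Big(f_{Y}-\frac{y}{c}f_{C}\Big).
\label{Lcube}
\end{equation}
From $V\le9$ we have $f_{X}\le3$, and hence $y/c<0.21$. By (\ref{box}) the bracket lies between $1.879$ and $2.121$, and $0.948<c<1.082$. The right side of (\ref{Lcube}) is therefore between $0.87$ and $1.15$. Taking the cube root and restoring the units proves (\ref{result}).

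The equalities in (\ref{couplings}) only simplify the numbers. For arbitrary positive $h_{i}$ and $g$, let $r$ be the positive root of $2h_{2}^{2}r^{2}-2r=2/h_{3}^{2}+1/g^{2}$, and set
\begin{equation}
\rho^{2}=2h_{2}^{2}r-1,\qquad m^{2}=\frac{\xi}{\rho\,(h_{1}r+1/h_{1})}.
\end{equation}
The squares in (\ref{squares}) are then completed about $a_{0}^{2}=rm^{2}$, $b_{0}=\rho a_{0}$, $c_{0}=m/h_{3}$ and $D=-m^{2}/g^{2}$. Apart from a constant, what remains is
\begin{equation}
m^{2}\left[(b-\rho a)^{2}+2y^{2}+4q^{2}-D_{E}\right]-2h_{2}\gamma a_{0}^{2}\,xc.
\end{equation}
The same six steps apply with other constants, provided $\lambda>\kappa$, $k$ is large enough and $\gamma$ is small enough. They give $\Lambda^{3}\simeq\kappa h_{2}\gamma a_{0}^{2}c_{0}/2$ as $\gamma\to0$.

We can also restore the scalar tadpole $t$, which tends to push $S$ to large values. We first check that $s$ is bounded on the set $V\le0.9\,\xi^{2}$. On this set $ab$ lies between two positive constants, and $c$, $D$ and $be$ are bounded. The inequality $b^{2}\le|D|+a^{2}+2c^{2}+4e^{2}$ then bounds $b$ from above, and hence $a$ from below. Next (\ref{ybound}) bounds $y$, and (\ref{Phi}) bounds $x$. Then $F_{Y}$ bounds $a$ from above, and hence $b$ from below. Finally $F_{A}$ gives $s\le s_{\max}$, a fixed multiple of $v$.

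Now add $-(tS+{\rm h.c.})$ to $V$. For $s_{\max}<s\le\xi^{2}/(4|t|)$ the total potential exceeds $0.4\,\xi^{2}$, whereas the trial point has energy below $\xi^{2}/3$. For $s\le s_{\max}$ the new term is uniformly of order $1/M_{P}$, so the minima approach those found above as $M_{P}\to\infty$. The inequalities behind our conclusions are strict, and they persist for large finite $M_{P}$. With both tadpoles present, our vacuum is thus the lowest point in the whole range
\begin{equation}
|S|\le\frac{\xi^{2}}{4|t|}\sim\epsilon M_{P},
\label{range}
\end{equation}
with no restriction on the other fields. The last estimate is for $\epsilon'\sim\epsilon$.

We turn to the implications. The messengers are neutral under the U(1) and couple only to $X$, so the superpartner spectrum is that of minimal gauge mediation. As an example take $h=\kappa=1/4$, $\gamma=1/32$, $\lambda=0.3$ and $k=1/2$. The squared U(1) charges sum to $70$, and the one-loop Landau pole of $g$ lies about $36$ $e$-folds above $v$, beyond $M_{P}$. Eq.~(\ref{result}) gives
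\begin{equation}
\Lambda_{0}=\frac v8\simeq0.11\sqrt\xi,\qquad m_{3/2}\simeq\frac{83\,\Lambda_{0}^{2}}{\epsilon M_{P}}.
\label{example}
\end{equation}
The dependence on $m_{3/2}$ is optimal by (\ref{ceiling}), and so is the dependence on $\epsilon$. Indeed, if the superpotential is $-\xi S$ plus cubic terms, the origin has $V=\xi^{2}$. A global minimum then has $|F_{X}|\le\xi$ and $\Lambda\le\sqrt{\lambda\xi}$. Our example reaches one fifth of this bound.

Table~\ref{masses} compares the gravitino masses needed for a given $\Lambda$. For $\Lambda=10^{5}$ GeV and $\epsilon=1$, the scale $M_{SUSY}$ drops from a few times $10^{8}$ GeV to about $10^{6}$ GeV. Flavor-violating squared masses from supergravity scale as $m_{3/2}^{2}$, so across the table they are reduced by five to ten orders of magnitude.

\begin{table}[t]
\caption{Gravitino mass needed for a given $\Lambda$. The third column is the model of Ref.~\cite{NP} with $\kappa=1/4$, $t=\epsilon m_{3/2}^{2}M_{P}$ and $\xi$ tuned to zero. The fourth is eq.~(\ref{example}).}
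\label{masses}
\begin{tabular}{cccc}
\hline\hline
$\Lambda$ (GeV) & $\epsilon$ & One singlet & Model (\ref{W})\\
\hline
$10^{5}$ & $1$ & 58 MeV & 0.35 keV\\
$10^{5}$ & $10^{-2}$ & 0.58 GeV & 35 keV\\
$10^{5}$ & $10^{-4}$ & 5.8 GeV & 3.5 MeV\\
$10^{6}$ & $1$ & 1.8 GeV & 35 keV\\
$10^{6}$ & $10^{-2}$ & 18 GeV & 3.5 MeV\\
$10^{6}$ & $10^{-4}$ & 180 GeV & 0.35 GeV\\
\hline\hline
\end{tabular}
\end{table}

In Ref.~\cite{NP} the messenger mass and the Higgs mass term $\mu H_{1}H_{2}$ required different values of $M_{SUSY}$, so gravitational tadpoles could supply only one of them. Here they can supply both. Add a second universal singlet $T$ with tadpole $\xi_{T}$, add a neutral field $N$, and assign $R=1$ to $N$ and to $H_{1}H_{2}$. After shifting and rotating $S$ and $T$, the new terms are
\begin{equation}
W_{\mu}=T(h_{4}N^{2}+h_{5}AB-\xi_{T})+\lambda_{H}NH_{1}H_{2}.
\end{equation}
As $M_{P}\to\infty$ the potential is the previous one with $S\to S+h_{5}T/h_{1}$, plus the nonnegative terms
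\begin{equation}
|F_{T}|^{2}+|F_{N}|^{2}+\lambda_{H}^{2}|N|^{2}(|H_{1}|^{2}+|H_{2}|^{2}).
\end{equation}
For generic $\xi_{T}$ these vanish exactly when $h_{4}N^{2}=\xi_{T}-h_{5}AB$ and $T=H_{1}=H_{2}=0$. Eq.~(\ref{result}) is unchanged and $\mu=\lambda_{H}N$. The soft mixing $m_{12}^{2}\propto F_{N}$ vanishes at tree level, as it does for the retrofitted $\mu$-term of Ref.~\cite{DK}. A value of $\mu$ near the superpartner masses needs $\lambda_{H}\sim10^{-3}$, which is technically natural but is not explained here.

Three limitations should be stated. First, the proof concerns the tree-level potential of the effective theory. Its loop corrections are of relative order $h^{2}/16\pi^{2}$ at fixed ratios of couplings, and we have not computed them. Second, near the end of the range (\ref{range}) and beyond it, the potential depends on unknown Planck-suppressed operators. Lower minima may exist there, as discussed in Ref.~\cite{KPP}, and we make no claim about them. Third, we have not studied the cosmology of the gravitino, of the spectators, or of the spontaneously broken approximate $R$-symmetry of (\ref{W}).

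To conclude, the divergences that produce a scalar tadpole for a universal singlet generically produce a superpotential tadpole as well, and the latter is the more efficient mediator. We have found that:
\begin{enumerate}
\item With one singlet, a global minimum has $\Lambda\lesssim(m_{3/2}^{2}M_{P})^{1/3}$, and the cubic model gives only $\Lambda\lesssim m_{3/2}$ unless the superpotential tadpole is tuned away;
\item With one additional U(1), that tadpole alone gives minimal gauge mediation in the global minimum, with the optimal scaling $\Lambda\sim(\epsilon\,m_{3/2}M_{P})^{1/2}$;
\item A second universal singlet generates the $\mu$-term at the same $M_{SUSY}$, with no tree-level $m_{12}^{2}$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{GM} M.~Dine, A.~E.~Nelson and Y.~Shirman, Phys. Rev. D {\bf 51}, 1362 (1995); for a review, G.~F.~Giudice and R.~Rattazzi, Phys. Rept. {\bf 322}, 419 (1999).

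\bibitem{DDR} I.~Dasgupta, B.~A.~Dobrescu and L.~Randall, Nucl. Phys. B {\bf 483}, 95 (1997), hep-ph/9607487.

\bibitem{NP} H.~P.~Nilles and N.~Polonsky, Phys. Lett. B {\bf 412}, 69 (1997), hep-ph/9707249.

\bibitem{tadpoles} H.~P.~Nilles, M.~Srednicki and D.~Wyler, Phys. Lett. B {\bf 124}, 337 (1983); A.~B.~Lahanas, Phys. Lett. B {\bf 124}, 341 (1983); U.~Ellwanger, Phys. Lett. B {\bf 133}, 187 (1983); J.~Bagger and E.~Poppitz, Phys. Rev. Lett. {\bf 71}, 2380 (1993); V.~Jain, Phys. Lett. B {\bf 351}, 481 (1995).

\bibitem{BPR} J.~Bagger, E.~Poppitz and L.~Randall, Nucl. Phys. B {\bf 455}, 59 (1995), hep-ph/9505244.

\bibitem{ASW} S.~A.~Abel, S.~Sarkar and P.~L.~White, Nucl. Phys. B {\bf 454}, 663 (1995), hep-ph/9506359.

\bibitem{KPP} C.~Kolda, S.~Pokorski and N.~Polonsky, Phys. Rev. Lett. {\bf 80}, 5263 (1998), hep-ph/9803310.

\bibitem{DFS} M.~Dine, J.~L.~Feng and E.~Silverstein, Phys. Rev. D {\bf 74}, 095012 (2006), hep-th/0608159.

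\bibitem{DK} M.~Dine and J.~Kehayias, arXiv:0909.1615.

\bibitem{Kitano} R.~Kitano, hep-ph/0607090.

\bibitem{stable} Y.~Nomura, K.~Tobe and T.~Yanagida, Phys. Lett. B {\bf 425}, 107 (1998); M.~Ibe, Y.~Shirman and T.~T.~Yanagida, arXiv:1009.2818; Y.~Nakai and Y.~Ookouchi, JHEP {\bf 01}, 093 (2011), arXiv:1010.5540; E.~Dudas, S.~Lavignac and J.~Parmentier, Phys. Lett. B {\bf 698}, 162 (2011), arXiv:1011.4001.

\bibitem{AKOY} T.~Azeyanagi, T.~Kobayashi, A.~Ogasahara and K.~Yoshioka, arXiv:1208.0796.

\bibitem{Ray} S.~Ray, Phys. Lett. B {\bf 642}, 137 (2006), hep-th/0607172.

\bibitem{KS} Z.~Komargodski and D.~Shih, JHEP {\bf 04}, 093 (2009), arXiv:0902.0030.

\end{thebibliography}

\end{document}
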